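\documentclass[11pt,a4paper,reqno]{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm,a4wide}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lemma}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{cor}[teo]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[teo]{Remark}
\numberwithin{equation}{section}

\def\SS{{\mathbb S}}
\def\RR{{\mathbb R}}
\def\CP{{\mathbb{CP}}}
\def\R{{\mathrm R}}
\def\W{{\mathrm W}}
\def\Ric{{\mathrm{Ric}}}
\def\Rm{{\mathrm{Rm}}}
\def\Rico{\overset{\circ}{\Ric}}
\def\eps{\varepsilon}

\title[Ricci solitons and ancient flows with small Weyl energy]{Ricci solitons and ancient Ricci flows\\ with small Weyl energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that, in every dimension $n\geq4$, a complete gradient shrinking Ricci soliton whose Weyl tensor is small in $L^{n/2}$, compared with its Yamabe constant, is a finite quotient of $\RR^n$, $\RR\times\SS^{n-1}$ or $\SS^n$. This hypothesis is conformally invariant, and nothing is assumed on the Ricci tensor. Under the same hypothesis we classify noncollapsed ancient solutions, so that a singularity of the Ricci flow is modelled on a sphere, a neck or a cap unless Weyl energy concentrates. In dimension four the constants are explicit: a compact shrinker with $\int|\W|^2\leq\frac{32}{9}\pi^2\chi$ is round.
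\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the classification of shrinking Ricci solitons, and of more general singularity models, whose Weyl tensor is small in an integral sense. A complete Riemannian manifold $(M^n,g)$ is a {\em gradient shrinking Ricci soliton}, or {\em shrinker}, if after scaling it carries a smooth function $f$ with
$$
\Ric+\nabla^2f\,=\,\tfrac12\,g\,,\qquad\quad \R+|\nabla f|^2\,=\,f\,.
$$
The second equation only fixes the additive constant in $f$. Shrinkers generate self--similar ancient solutions of the Ricci flow and appear as blow--up limits at its singularities.

\medskip

By the work of Ni--Wallach~\cite{NW}, Petersen--Wylie~\cite{PW} and Z.-H.~Zhang~\cite{Zh}, a shrinker of dimension $n\geq4$ with vanishing Weyl tensor $\W$ is a finite quotient of $\RR^n$, $\RR\times\SS^{n-1}$ or $\SS^n$. Catino~\cite{Cat1} reached the same conclusion when $\Ric\geq0$ and
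\begin{equation}\label{catino}
|\W|\,\R\,\leq\,\sqrt{\tfrac{2(n-1)}{n-2}}\,\Big(|\Rico|-\tfrac{1}{\sqrt{n(n-1)}}\,\R\Big)^2\,.
\end{equation}
Other pointwise conditions have been studied since. For pinching in dimension four see Cao--Ribeiro--Zhou~\cite{CRZ} and Cao--Wu~\cite{CW}, and for positive isotropic curvature see Li--Ni--Wang~\cite{LNW} and Brendle--Tsiamis~\cite{BT}.

The natural global measure of the failure of conformal flatness is the conformally invariant {\em Weyl energy} $\int|\W|^{n/2}$. A positive Einstein manifold is round if this energy is small compared with the Yamabe constant (Singer~\cite{Si}, Hebey--Vaugon~\cite{HV}, Gursky--LeBrun~\cite{GL}). For compact shrinkers, integral pinching theorems were proved by Catino~\cite{Cat2} when $4\leq n\leq6$, and by Fu--Xiao~\cite{FX} for all $n\geq4$. These require the traceless Ricci tensor $\Rico$ to be small as well, because it enters the equation for $\W$ as a source term. The resulting conditions are not conformally invariant, and they exclude the cylinder.

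\medskip

Here we prove that the Weyl energy alone suffices, in all dimensions and without compactness. We then extend the result from solitons to ancient solutions.

\medskip

Our sign convention makes $\R_{ijij}$ a sectional curvature. We also view the curvature tensor $\Rm$ and its Weyl part $\W$ as operators on two--forms, in such a way that $\Rm$ is the identity $I$ on the unit sphere. Norms are tensor norms, so $|\W|^2=\W_{ijkl}\W^{ijkl}$. We write
$$
\sigma=\hbox{the largest eigenvalue of }\Ric\,,\qquad -\mu=\hbox{the smallest eigenvalue of }\W\,.
$$
Since $\W$ is trace free, $\mu\geq0$ is comparable to $|\W|$. The Yamabe constant is
$$
Y(M,[g])\,=\,\inf_{0\neq u\in C^\infty_c(M)}\ \frac{\int_M\big(\frac{4(n-1)}{n-2}|\nabla u|^2+\R\,u^2\big)\,dV}{\big(\int_M|u|^{2n/(n-2)}\,dV\big)^{(n-2)/n}}\,.
$$
It never exceeds $Y(\SS^n)$. On every shrinker it is positive, by the Sobolev inequality of Li--Wang~\cite{LW}.

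\medskip

Our main results are the following.

\begin{teo}\label{shrink}
For every $n\geq4$ there is $\eps_n>0$ such that any complete $n$--dimensional gradient shrinking Ricci soliton satisfying
\begin{equation}\label{pinch}
\Big(\int_M|\W|^{n/2}\,dV\Big)^{2/n}\,\leq\,\eps_n\,Y(M,[g])
\end{equation}
is a finite quotient of $\RR^n$, $\RR\times\SS^{n-1}$ or $\SS^n$. The same holds if~\eqref{pinch} is replaced by either of the conditions
\begin{equation}\label{others}
|\W|\leq\eps_n(1+f)\qquad\hbox{or}\qquad\int_Me^{|\W|/\eps_n}\,e^{-f}\,dV\leq2\int_Me^{-f}\,dV\,.
\end{equation}
\end{teo}

\begin{teo}\label{ancient}
For every $n\geq4$ there is $\eps_n>0$ with the following property. Let $(M^n,g(t))$, $t\leq0$, be a complete ancient Ricci flow, with bounded curvature on compact time intervals, which satisfies~\eqref{pinch} at every time. Then $\sigma+2\mu\leq\R/(n-1)$, and the curvature operator is nonnegative.

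If in addition the flow is non--flat and $\kappa$--noncollapsed at all scales, then its universal cover is a shrinking round sphere, a shrinking round cylinder $\RR\times\SS^{n-1}$, the Bryant soliton, or Perelman's ancient solution on $\SS^n$.
\end{teo}

By a {\em singularity model} of a Ricci flow we mean a complete non--flat ancient solution of bounded curvature which is a smooth pointed limit of parabolic blow--ups of the flow.

\begin{cor}\label{sing}
Let $n\geq4$.
\begin{itemize}
\item[(i)] A complete gradient steady Ricci soliton of bounded curvature satisfying~\eqref{pinch} is flat or is the Bryant soliton.
\item[(ii)] Let $g(t)$, $0\leq t<T<\infty$, be a Ricci flow on a closed $n$--manifold. There is $E>0$, depending only on $g(0)$ and $T$, with the following property. If, for some constant $K$,
$$
\int_{\{|\W|\geq K\}}|\W|^{n/2}\,dV_{g(t)}\,\leq\,E\qquad\hbox{for all }t<T\,,
$$
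then every singularity model is covered by one of the four solutions in Theorem~\ref{ancient}.
\end{itemize}
\end{cor}

For four--dimensional shrinkers we obtain explicit constants.

\begin{teo}\label{four}
Let $(M^4,g)$ be a complete gradient shrinking Ricci soliton and let $Y=Y(M,[g])$. Suppose that one of the following holds:
\begin{itemize}
\item[(a)] $M$ is oriented, $\int_M|\W^+|^2\,dV\leq\frac1{96}Y^2$ and $\int_M|\W^-|^2\,dV\leq\frac1{96}Y^2$;
\item[(b)] $M$ is compact and oriented, and $\int_M|\W|^2\,dV\leq\frac1{48}Y^2$;
\item[(c)] $M$ is compact, and $\int_M|\W|^2\,dV\leq\frac{32}{9}\pi^2\chi(M)$.
\end{itemize}
Then $(M,g)$ is a finite quotient of $\RR^4$, $\RR\times\SS^3$ or $\SS^4$.
\end{teo}

Theorems~\ref{shrink} and~\ref{ancient} come from a pinching estimate of Hamilton--Ivey type. It holds for {\em every} Ricci flow, and the Weyl tensor enters it as a potential rather than as a source. Consider the convex cones of algebraic curvature tensors
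$$
\mathcal K_c\,=\,\{\,\sigma+2\mu\leq c\,\R\,\}\,,\qquad\hbox{and put}\qquad c_*=\frac{1+n^{-2}}{n-1}\,.
$$
For $c>\frac1{n-1}$ the sphere and the cylinder both lie in the interior of $\mathcal K_c$.

\begin{teo}\label{estimate}
Let $n\geq4$ and $\frac1{n-1}<c<c_*$. There are constants $C,\delta>0$ and a convex $O(n)$--invariant function $\Psi\geq0$ of the curvature tensor, homogeneous of degree one and vanishing exactly on $\mathcal K_c$, such that
\begin{equation}\label{main}
(\partial_t-\Delta)\Psi\,\leq\,C\,|\W|\,\Psi-\delta\,\Psi^2
\end{equation}
in the weak sense along every $n$--dimensional Ricci flow.
\end{teo}

\begin{rem}
The four--dimensional hypothesis in~\cite{Cat2} is $\int|\W|^2+\int|\Rico|^2<\frac1{48}Y^2$. Case (b) of Theorem~\ref{four} removes the Ricci term and keeps the constant. We do not claim that our constants are sharp: on $\CP^2$ one has $\int|\W^+|^2=\frac16Y^2$. The constants $\eps_n$ come from a finite--dimensional algebraic argument, and we have not computed them. Condition~\eqref{catino} does not make $\W$ small, so the theorem of~\cite{Cat1} is not a special case of ours.
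\end{rem}

\begin{rem}
For $n\geq5$ the Yamabe constant cannot be dropped from~\eqref{pinch}. Indeed, quotients of the Einstein product $\SS^3\times\SS^{n-3}$ by large cyclic groups have arbitrarily small Weyl energy. The conditions~\eqref{others} involve neither the Yamabe constant nor the entropy, and the first of them lets $\W$ grow quadratically.
\end{rem}

\begin{rem}
Families of cones crossed transversally by Hamilton's ODE were used by B\"ohm--Wilking~\cite{BW}. Invariant cones containing the cylinder in their interior, of the same kind as $\mathcal K_c$, were found by Brendle~\cite{Br}. Pointwise control of $|\Rico|/\R$ by $|\W|/\R$ goes back to X.~Cao~\cite{XC} and Catino~\cite{Cat1}, and Lemma~\ref{sign}(ii) below is a relative of their computation. The new point is that~\eqref{main} has no inhomogeneous term and is valid for all curvature tensors. This is what allows it to be combined with a Sobolev inequality.
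\end{rem}

\bigskip

\section{Proof of Theorem~\ref{estimate}}

We start from some known identities (see Hamilton~\cite{H86} and B\"ohm--Wilking~\cite[Sections 1 and 2]{BW}). For a symmetric endomorphism $S$ we put $(S\wedge S)(x\wedge y)=Sx\wedge Sy$. The subscript $\W$ denotes the Weyl part.

\begin{lemma}\label{formulas}
In Uhlenbeck's moving frame the Ricci flow satisfies $(\partial_t-\Delta)\Rm=Q$, where $Q=Q(\Rm)=2(\Rm^2+\Rm\#\Rm)$, and
\begin{equation}\label{Q}
\Ric(Q)_{ik}=2\,\R_{ijkl}\R^{jl}\,,\qquad \R(Q)=2|\Ric|^2\,,\qquad Q_\W=Q(\W)+\tfrac{2}{n-2}(\Ric\wedge\Ric)_\W\,.
\end{equation}
The product $\#$ is symmetric and bilinear. It satisfies $I\#I=(n-2)I$ and $\W\#I=-\W$, and $S\#S\geq0$ whenever $S\geq0$.
\end{lemma}

Put $m=n-1$. Given an algebraic curvature tensor, let
$$
G=\sigma g-\Ric\geq0\,,\qquad\gamma=\mathrm{tr}\,G\,,\qquad D=\gamma^2-|G|^2\,,\qquad\rho=\sigma-\gamma\,.
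$$
Then
\begin{equation}\label{basic}
\R=m\sigma+\rho\,,\qquad|\Ric|^2=m\sigma^2+\rho^2-D\,,\qquad0\leq D\leq\tfrac{n-2}{m}\,\gamma^2\,,
\end{equation}
where the last inequality holds because $G$ has a kernel. For $s\in\RR$ define
\begin{align*}
a_s&\,=\,\sigma(\sigma-s\R)+\big(s-\tfrac1m\big)\rho\gamma+\big(s-\tfrac1{n-2}\big)D\,,\\
b_s&\,=\,a_s+\mu\gamma+2m\mu^2+\theta D\,,\qquad\qquad\theta=\tfrac{n-3}{m(n-2)^2}\,.
\end{align*}
These are continuous functions of $\Rm$, homogeneous of degree two. By~\eqref{basic} we have $a_s=a_0-s|\Ric|^2$.

\begin{lemma}\label{reaction}
Let $e$ be a unit vector with $\Ric(e)=\sigma e$, and let $\phi$ be a unit two--form with $\W\phi=-\mu\phi$. Then
$$
\tfrac12\big(\Ric(Q)(e,e)-s\,\R(Q)\big)\,\leq\,a_s+\mu\gamma\,,\qquad\quad-\langle Q_\W\phi,\phi\rangle\,\leq\,2m\mu^2+\theta D\,.
$$
\end{lemma}

\begin{proof}
Diagonalize $\Ric$ in an orthonormal basis with $e_1=e$. Call $r_i$ its eigenvalues, and $G_i=\sigma-r_i$ those of $G$. The operator $\Rm-\W$ is diagonal in the basis $e_i\wedge e_j$, with eigenvalues
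\begin{equation}\label{kij}
k_{ij}\,=\,\tfrac1{n-2}\big(r_i+r_j-\tfrac1m\R\big)\,.
\end{equation}
Using~\eqref{basic} we get
$$
\sum_{j\neq1}k_{1j}r_j\,=\,\tfrac1{n-2}\Big(|\Ric|^2-2\sigma^2+\tfrac nm\R\sigma-\tfrac1m\R^2\Big)\,=\,\sigma^2-\tfrac1m\rho\gamma-\tfrac1{n-2}D\,=\,a_0\,.
$$
Since $\W$ is trace free and $\W_{1j1j}\geq-\mu$, we also have $\sum_j\W_{1j1j}r_j=-\sum_j\W_{1j1j}G_j\leq\mu\gamma$. The first inequality now follows from~\eqref{Q}.

For the second, let $S=\W+\mu I\geq0$. By Lemma~\ref{formulas},
$$
\W\#\W=S\#S+2\mu\W-(n-2)\mu^2I\,.
$$
Hence $\langle Q(\W)\phi,\phi\rangle\geq2(\mu^2-n\mu^2)=-2m\mu^2$. Next, $(\Ric\wedge\Ric)_\W=(G\wedge G)_\W$, and the eigenvalue of this operator on $e_i\wedge e_j$ is
$$
G_iG_j-\frac{G_i(\gamma-G_i)+G_j(\gamma-G_j)}{n-2}+\frac{D}{m(n-2)}\,.
$$
As $G\geq0$ and $D=2\sum_{k<l}G_kG_l$, the numerator of the middle term is at most $G_iG_j+D/2$. So each eigenvalue is at least $-\frac{n-3}{2m(n-2)}D$. Multiplying by $\frac2{n-2}$ gives $-\theta D$, and the claim follows from~\eqref{Q}.
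\end{proof}

Since $\sigma\geq\R/n$, every nonzero tensor in $\mathcal K_s$, $s\geq1/m$, has $\R>0$ and $\sigma>0$.

\begin{lemma}\label{sign}
\begin{itemize}
\item[(i)] If $1/m<s\leq c_*$, $\Rm\neq0$ and $\sigma+2\mu=s\R$, then $b_s<0$.
\item[(ii)] If $s>1/m$ and $\sigma=s\R>0$, then $a_s<0$.
\end{itemize}
\end{lemma}

\begin{proof}
Write $s=(1+\eta)/m$, with $\eta>0$.

(i) Here $\eta\leq n^{-2}$. The coefficient of $D$ in $b_s$ equals $\frac1m\big(\eta-(n-2)^{-2}\big)$, which is negative. By~\eqref{basic} the hypothesis reads $2\mu=\eta\sigma+s\rho$. Therefore
$$
b_s\,\leq\,\tfrac\eta m\,\rho\gamma-\mu\,(2\sigma-\gamma-2m\mu)\,=\,\tfrac\eta m\,\rho\gamma-\mu\big((1-m\eta)\sigma-\eta\rho\big)\,.
$$
If $\rho<0$, then $\gamma>0$. The first term is then negative and the second is nonpositive. If $\rho\geq0$, then $\rho\leq\sigma$, $\rho\gamma\leq\sigma^2/4$ and $\mu\geq\eta\sigma/2$. In this case
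$$
b_s\,\leq\,\eta\sigma^2\Big(\frac1{4m}-\frac{1-n\eta}2\Big)\,<\,0\,.
$$

(ii) We may take $\R=1$, so that $\rho=-\eta$ and $\gamma=\eta+s$. Then $a_s=-\frac{\eta^2}m\gamma+(s-\frac1{n-2})D$, which is negative if $s\leq\frac1{n-2}$. For larger $s$ we use~\eqref{basic} and the identity $(n-2)s-1=\eta-s$ to get
$$
a_s\,\leq\,\tfrac\gamma m\big(-\eta^2+(\eta-s)(\eta+s)\big)\,=\,-\tfrac\gamma m\,s^2\,<\,0\,.\qedhere
$$
\end{proof}

We now construct $\Psi$. Since $a_s=a_0-s|\Ric|^2$, we can fix $c_1>c_*$ such that
\begin{equation}\label{c1}
a_{c_1}+\theta D\,\leq\,-|\Ric|^2
\end{equation}
for all curvature tensors. For a large constant $N$ put $\omega_s=e^{N(s-c)}$ and
$$
\Phi\,=\,\max_{c\leq s\leq c_1}\omega_s\,(\sigma-s\R)\,,\qquad\quad\Psi\,=\,(\Phi+2\mu)_+\,.
$$
The derivative of $\omega_s(\sigma-s\R)$ in $s$ has the sign of $N(\sigma-s\R)-\R$. Consequently:
\begin{equation}\label{maximizer}
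\hbox{if $\R>0$ and $\sigma-c\R<\R/N$, then $s=c$ is the only maximizer.}
\end{equation}
Together with $\Phi\geq\sigma-c\R$, this shows that $\Psi$ vanishes exactly on $\mathcal K_c$. Moreover $\Psi$ is convex and homogeneous, being the maximum of zero and of the linear functionals
\begin{equation}\label{ell}
\ell(\Rm)\,=\,\omega_s\big(\Ric(e,e)-s\R\big)-2\langle\W\phi,\phi\rangle\,,\qquad c\leq s\leq c_1\,,\quad|e|=|\phi|=1\,.
\end{equation}

\begin{lemma}\label{outer}
One can choose $N$ and $\delta_1>0$ so that $\omega_sa_s+\theta D\leq-\delta_1|\Ric|^2$ whenever $\Phi\geq0$ and $s$ realizes the maximum defining $\Phi$.
\end{lemma}

\begin{proof}
If $s=c_1$, this follows from~\eqref{c1} and $\omega_s\geq1$, provided $\delta_1\leq1$.

If $s<c_1$, maximality gives $0\leq\sigma-s\R\leq\R/N$. When $\R=0$ this forces $\Ric=0$, and there is nothing to prove. So we may assume $\R=1$. The pairs $(s,\Ric)$ in question then lie in a compact set, which shrinks to $\{\sigma=s\}$ as $N\to\infty$. Apply Lemma~\ref{sign}(ii), and Lemma~\ref{sign}(i) with $\W=0$. By continuity there is $\delta_1\in(0,1]$ such that, for all large $N$,
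$$
a_s\leq-\delta_1|\Ric|^2\quad\hbox{if }s\in[c,c_1]\,,\qquad\quad a_s+\theta D\leq-\delta_1|\Ric|^2\quad\hbox{if }s\in[c,c_*]\,.
$$
The second inequality settles the case $s\leq c_*$. For $s\geq c_*$ we have $\omega_s\geq e^{N(c_*-c)}$. Since $D$ is bounded by a fixed multiple of $|\Ric|^2$, the first inequality settles this case once $N$ is large enough.
\end{proof}

From now on $N$ is fixed. The letters $C$ and $\delta$ denote positive constants, depending on $n$ and $c$, which may change from line to line. Note that $\Psi\leq C|\Rm|$.

\begin{prop}\label{algebra}
If $\Psi(\Rm)>0$ and $\ell$ is a functional of the form~\eqref{ell} with $\ell(\Rm)=\Psi(\Rm)$, then
$$
\ell(Q)\,\leq\,C\,|\W|\,\Psi-\delta\,\Psi^2\,.
$$
\end{prop}

\begin{proof}
For such an $\ell$, the number $s$ realizes $\Phi$, and $e$, $\phi$ are as in Lemma~\ref{reaction}. Hence
\begin{equation}\label{ellQ}
\tfrac12\,\ell(Q)\,\leq\,\omega_s(a_s+\mu\gamma)+2m\mu^2+\theta D\,.
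\end{equation}
By homogeneity we may assume $|\Rm|=1$.

Consider first the compact set $\{|\Rm|=1,\ \Phi+2\mu=0\}$. On it $\R>0$ and $\sigma\leq c\R$. By~\eqref{maximizer}, in a neighbourhood of this set the maximizer is $s=c$, so the right--hand side of~\eqref{ellQ} equals $b_c$. On the set itself $\sigma+2\mu=c\R$, so $b_c<0$ by Lemma~\ref{sign}(i). Hence there is $\tau>0$ such that $\ell(Q)\leq-\delta$ whenever $0<\Psi\leq\tau$. This proves the claim in that range.

Suppose now that $\Psi\geq\tau$. Since $\Psi$ is then bounded above and below, it suffices to show that $\ell(Q)\leq C|\W|-\delta$. If $\Phi\geq0$, then~\eqref{ellQ} and Lemma~\ref{outer} give $\ell(Q)\leq C\mu-2\delta_1|\Ric|^2$. This is enough, because $1=|\Rm|^2\leq|\W|+C|\Ric|^2$. If $\Phi<0$, then $2\mu>\tau$. So $|\W|$ is bounded below, while $\ell(Q)$ is bounded above, and the inequality holds for large $C$.
\end{proof}

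It remains to pass from algebra to the flow. Take a point of space--time where $\Psi>0$, and choose $\ell$ as in Proposition~\ref{algebra}. Extend $e$ and $\phi$ by parallel transport along radial geodesics, and keep them constant in time in Uhlenbeck's frame. Then $\ell(\Rm)$ is a smooth function which touches $\Psi$ from below at the given point, and there $(\partial_t-\Delta)\ell(\Rm)=\ell(Q)$. At points where $\Psi=0$ we use the zero function instead. Thus~\eqref{main} holds in the barrier sense.

Locally, $\Psi$ is the supremum of a family of functions bounded in $C^2$, so it is Lipschitz and semiconvex. Therefore~\eqref{main} holds almost everywhere. The singular part of the measure $\Delta\Psi$ is nonnegative, so~\eqref{main} holds in the weak sense as well. Theorem~\ref{estimate} is proved.

\medskip

We record two further properties of the cones. The first improves the pinching once it is known to hold.

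\begin{lemma}\label{improve}
Let $1/m<\bar c\leq c_*$. There are $s\in(1/m,\bar c)$ and $\delta>0$ such that, along any Ricci flow with curvature in $\mathcal K_{\bar c}$, the function $\psi=(\sigma+2\mu-s\R)_+$ satisfies $(\partial_t-\Delta)\psi\leq-\delta\psi^2$.
\end{lemma}

\begin{proof}
By Lemma~\ref{sign}(i) and compactness, if $s$ is close to $\bar c$ then $b_s\leq-\delta|\Rm|^2$ on the set $\{s\R\leq\sigma+2\mu\leq\bar c\,\R\}$. Now apply Lemma~\ref{reaction} and the barrier argument above.
\end{proof}

\begin{lemma}\label{limit}
A tensor in $\mathcal K_{1/m}$ has nonnegative curvature operator, and its isotropic curvature is at least $\frac{2}{nm}\R$. If $\Ric$ has a kernel, then $\W=0$. If $\Ric>0$, then the curvature operator is two--positive.
\end{lemma}

\begin{proof}
For $i\neq j$ we have $r_i+r_j\geq\R-(n-2)\sigma\geq\R/m+2(n-2)\mu$. By~\eqref{kij} it follows that $k_{ij}\geq2\mu$, so $\Rm\geq\mu I\geq0$.

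In the same way, the sum of $\Ric$ over any four orthonormal vectors is at least $3\R/m+2(n-4)\mu$. Also $2\mu\leq\R/m-\R/n=\R/(nm)$. Since $\W\geq-\mu I$, every orthonormal four--frame satisfies
$$
\R_{1313}+\R_{1414}+\R_{2323}+\R_{2424}-2\R_{1234}\,\geq\,\frac{2\R}{m(n-2)}+\frac{4(n-4)\mu}{n-2}-4\mu\,\geq\,\frac{2\R}{nm}\,.
$$

If $\Ric$ has a kernel, then $\sigma\geq\R/m$, and so $\mu=0$.

Finally, let $\Ric>0$. If $\mu>0$, then $\Rm>0$. If $\mu=0$, the eigenvalues of $\Rm$ are the $k_{ij}$. The equality $k_{ij}=0$ forces $r_l=\R/m$ for all $l\neq i,j$, and $r_i,r_j<\R/m$. This can happen for at most one pair $\{i,j\}$.
\end{proof}

\bigskip

\section{Proof of Theorem~\ref{shrink}}

A shrinker has $\R\geq0$ (B.-L.~Chen~\cite{Ch}), hence $f\geq0$. It also has finite weighted volume $\int e^{-f}dV$ (Cao--Zhou~\cite{CZ}) and finite fundamental group (Wylie~\cite{Wy}). Let $\Delta_f=\Delta-\nabla_{\nabla f}$. Along the Ricci flow generated by the soliton, a function $\psi$ of the curvature which is homogeneous of degree one satisfies, at the time when the metric is $g$,
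\begin{equation}\label{selfsim}
(\partial_t-\Delta)\psi\,=\,\psi-\Delta_f\psi\,.
\end{equation}
The following Liouville property needs no growth assumption.

\begin{lemma}\label{liouville}
Let $V$ be a continuous function on a shrinker such that
\begin{equation}\label{form}
\int_MV\varphi^2e^{-f}\,dV\,\leq\,\int_M\big(|\nabla\varphi|^2+\varphi^2\big)e^{-f}\,dV
\end{equation}
for all compactly supported Lipschitz functions $\varphi$. If $\psi\geq0$ is locally Lipschitz and $\Delta_f\psi\geq(1-V)\psi+\delta\psi^2$ weakly, with $\delta>0$, then $\psi\equiv0$.
\end{lemma}

\begin{proof}
Let $\zeta\geq0$ be a compactly supported cut--off function, equal to one on a ball of radius $r$, with $|\nabla\zeta|\leq1/r$. Put $\varphi=\zeta^3\psi$. All integrals below are taken with respect to $e^{-f}dV$. Testing the inequality with $\zeta^6\psi$ gives
$$
\int|\nabla\varphi|^2\,\leq\,9\int\zeta^4|\nabla\zeta|^2\psi^2+\int(V-1)\varphi^2-\delta\int\zeta^6\psi^3\,.
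$$
By~\eqref{form} and H\"older's inequality,
$$
\delta\int\zeta^6\psi^3\,\leq\,9\Big(\int\zeta^6\psi^3\Big)^{2/3}\Big(\int|\nabla\zeta|^6\Big)^{1/3}\,.
$$
The last factor tends to zero as $r\to\infty$.
\end{proof}

Fix once and for all $c=\frac12(\frac1m+c_*)$. Let $\Psi$, $C$ and $\delta$ be given by Theorem~\ref{estimate} for this $c$, so that they depend only on $n$.

\begin{prop}\label{spectral}
If~\eqref{form} holds with $V=C|\W|$, then the shrinker is a finite quotient of $\RR^n$, $\RR\times\SS^{n-1}$ or $\SS^n$.
\end{prop}

\begin{proof}
By~\eqref{main}, \eqref{selfsim} and Lemma~\ref{liouville}, we have $\Psi\equiv0$. Let $\bar c\in[1/m,c]$ be the smallest number such that $\Rm\in\mathcal K_{\bar c}$ everywhere. If $\bar c>1/m$, then Lemma~\ref{improve} and Lemma~\ref{liouville} with $V=0$ give $\Rm\in\mathcal K_s$ for some $s<\bar c$, a contradiction. So $\Rm\in\mathcal K_{1/m}$, and $\Rm\geq0$ by Lemma~\ref{limit}.

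It follows that $\Delta_f\R_{ik}=\R_{ik}-2\R_{ijkl}\R^{jl}\leq\R_{ik}$. By the strong maximum principle, the smallest eigenvalue of $\Ric$ either vanishes identically or is everywhere positive.

In the first case $\W\equiv0$ by Lemma~\ref{limit}, and we conclude by the classification of locally conformally flat shrinkers~\cite{Zh}.

In the second case $M$ is compact, since Munteanu--Wang~\cite{MW} proved that a shrinker with nonnegative sectional curvature and positive Ricci curvature is compact. By Lemma~\ref{limit} its curvature operator is two--positive. By~\cite{BW}, the normalized Ricci flow starting at $g$ then converges to a metric of constant curvature. As this flow moves $g$ by diffeomorphisms, $g$ itself has constant curvature.
\end{proof}

We now check~\eqref{form} under each of the three hypotheses. Let $u=\varphi e^{-f/2}$. The soliton equations give $2\Delta f-|\nabla f|^2+\R=n-f$. Integrating by parts,
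\begin{equation}\label{ground}
\int_M\big(4|\nabla u|^2+(\R+f)u^2\big)\,dV=\int_M\big(4|\nabla\varphi|^2+n\varphi^2\big)e^{-f}dV\leq n\int_M\big(|\nabla\varphi|^2+\varphi^2\big)e^{-f}dV\,.
\end{equation}

Assume~\eqref{pinch}. H\"older's inequality and the bound $\frac{4(n-1)}{n-2}\leq6$ give
\begin{equation}\label{sobolev}
\int_M|\W|\,u^2\,dV\,\leq\,\eps_n\int_M\big(6|\nabla u|^2+\R\,u^2\big)\,dV\,.
\end{equation}
By~\eqref{ground}, condition~\eqref{form} holds if $\frac32nC\eps_n\leq1$.

If $|\W|\leq\eps_n(1+f)$, then by~\eqref{ground} condition~\eqref{form} holds when $(n+1)C\eps_n\leq1$.

For the last hypothesis, let $d\nu$ be the measure $e^{-f}dV$ normalized to have mass one, and assume $\int\varphi^2d\nu=1$. The logarithmic Sobolev inequality of Bakry--\'Emery~\cite{BE} reads $\int\varphi^2\log\varphi^2\,d\nu\leq4\int|\nabla\varphi|^2d\nu$. Combined with Jensen's inequality, it yields
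$$
\frac1{\eps_n}\int|\W|\varphi^2\,d\nu\,\leq\,4\int|\nabla\varphi|^2\,d\nu+\log\int e^{|\W|/\eps_n}\,d\nu\,\leq\,4\int|\nabla\varphi|^2\,d\nu+\log2\,.
$$
So~\eqref{form} holds if $4C\eps_n\leq1$. This completes the proof of Theorem~\ref{shrink}.

\bigskip

\section{Proof of Theorem~\ref{ancient} and Corollary~\ref{sing}}

We keep $c$, $\Psi$, $C$ and $\delta$ from the previous section, and set $V=C|\W|$ and $p=n/2$. We choose $\eps_n$ so that $3(p+1)C\eps_n\leq1$. A complete ancient solution has $\R\geq0$ by~\cite{Ch}. Our hypothesis gives~\eqref{sobolev} at every time, together with the bound $\int V^pdV\leq A$, where $A=(C\eps_nY(\SS^n))^p$.

\begin{lemma}\label{energy}
Let $2\leq q\leq p+1$. Suppose that $\psi\geq0$ is locally Lipschitz and that $(\partial_t-\Delta)\psi\leq V\psi+F$ weakly on $\{\psi>0\}$, where $F$ is locally bounded. Then, for every compactly supported Lipschitz function $\chi$ on $M$,
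\begin{equation}\label{en}
\frac d{dt}\int_M\psi^q\chi^2\,dV\,\leq\,2\int_M\psi^q|\nabla\chi|^2\,dV+q\int_M\psi^{q-1}F\chi^2\,dV\,.
\end{equation}
\end{lemma}

\begin{proof}
Let $v=\psi^{q/2}$. Recall that $\partial_t\,dV=-\R\,dV$, and note that $4(q-1)/q\geq2$. Integrating by parts, we bound the left--hand side of~\eqref{en} by
$$
-\int\big(2|\nabla(v\chi)|^2+\R\,(v\chi)^2\big)+q\int V(v\chi)^2+2\int v^2|\nabla\chi|^2+q\int\psi^{q-1}F\chi^2\,.
$$
By~\eqref{sobolev} and the choice of $\eps_n$, the first two terms have nonpositive sum.
\end{proof}

Differential inequalities in $t$ are understood in integrated form. On a compact time interval the metrics are uniformly equivalent and volumes grow at most exponentially. Let $d$ be the $g(0)$--distance from a fixed point. If $\psi$ and $F$ are bounded and $\beta$ is large, then~\eqref{en} extends by approximation to the weights
$$
\chi_j=e^{-\beta(d-j)_+}\,.
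$$
These increase to one as $j\to\infty$. Their gradients vanish on $\{d<j\}$, and $|\nabla\chi_j|\leq\beta'\chi_j$ with $\beta'$ independent of $j$.

\begin{prop}\label{vanish}
Under the hypotheses of Theorem~\ref{ancient}, $\Psi\equiv0$.
\end{prop}

\begin{proof}
We first show that $\Psi$ is bounded in $L^p$, uniformly in time. Fix $t_0<0$ and put
$$
k(t)=\frac1{\delta(t-t_0)}\,,\qquad\psi=(\Psi-k)_+\,.
$$
The curvature is bounded on $[t_0,0]$, so $\psi$ vanishes for $t$ near $t_0$. We may therefore work on an interval $[t_1,0]$, where $k$ is bounded and $\psi(t_1)=0$. Where $\psi>0$, inequality~\eqref{main} gives
$$
(\partial_t-\Delta)\psi\,\leq\,V\Psi-\delta(\Psi^2-k^2)\,\leq\,V\psi+k\,(V-2\delta\psi)\,.
$$
By Young's inequality, $p\,\psi^{p-1}(V-2\delta\psi)\leq C_1V^p-\delta\psi^p$, with $C_1=C_1(n)$. Hence, by Lemma~\ref{energy}, the functions $y_j=\int\psi^p\chi_j^2\,dV$ satisfy
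$$
y_j'\,\leq\,2\beta'^2\int_{\{d\geq j\}}\psi^p\chi_j^2\,dV+k\,(C_1A-\delta y_j)\,.
$$
Gronwall's lemma bounds $y_j$ on $[t_1,0]$ independently of $j$. So $y=\int\psi^p\,dV$ is bounded, and the first term on the right disappears as $j\to\infty$. We obtain $y'\leq k(C_1A-\delta y)$ and $y(t_1)=0$, whence $y\leq C_1A/\delta$. Letting $t_0\to-\infty$, we conclude that
$$
\int_M\Psi^p\,dV\,\leq\,A_1:=C_1A/\delta\qquad\hbox{for all }t\leq0\,.
$$

It follows that $z=\int\Psi^{p+1}dV$ is finite and locally bounded in time. Apply~\eqref{en} with $\psi=\Psi$, $q=p+1$, $F=-\delta\Psi^2$ and $\chi=\chi_j$, and let $j\to\infty$. By the Cauchy--Schwarz inequality,
$$
z'\,\leq\,-\delta\int_M\Psi^{p+2}\,dV\,\leq\,-\frac\delta{A_1}\,z^2\,.
$$
Thus $z(t)\leq A_1/(\delta(t-t_0))$ for every $t_0<t$, and so $z\equiv0$.
\end{proof}

Let $\bar c\in[1/m,c]$ be the smallest number such that $\Rm\in\mathcal K_{\bar c}$ at all points and times. Suppose that $\bar c>1/m$. By the maximum principle, the function $\psi$ of Lemma~\ref{improve} is at most a constant times $(t-t_0)^{-1}$, for every $t_0<t$. So it vanishes, contradicting the choice of $\bar c$. Hence $\Rm\in\mathcal K_{1/m}$. By Lemma~\ref{limit} the curvature operator is nonnegative, which proves the first assertion of Theorem~\ref{ancient}.

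Now suppose that the flow is non--flat and $\kappa$--noncollapsed, and pass to the universal cover, which has the same properties. By Hamilton's Harnack inequality~\cite{H93} the curvature is bounded on $(-\infty,0]$. By Lemma~\ref{limit} the isotropic curvature is uniformly positive, that is, at least a fixed positive multiple of $\R$.

We use the classification of complete, non--flat, $\kappa$--noncollapsed ancient solutions of dimension $n\geq4$ with bounded curvature, nonnegative complex sectional curvature and uniformly positive isotropic curvature. By Brendle--Naff~\cite{BN}, a noncompact one is a quotient of the shrinking cylinder or is the Bryant soliton. By Brendle--Daskalopoulos--Naff--Sesum~\cite{BDNS}, one on $\SS^n$ is a shrinking round sphere or is Perelman's solution.

It only remains to see that our universal cover, if compact, is diffeomorphic to $\SS^n$. Since it cannot split off a line, $\Ric>0$ by Hamilton's strong maximum principle~\cite{H86}. Its curvature operator is then two--positive by Lemma~\ref{limit}, and it is a sphere by~\cite{BW}. This completes the proof of Theorem~\ref{ancient}.

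\begin{proof}[Proof of Corollary~\ref{sing}]
(i) The flow generated by a steady soliton moves by diffeomorphisms, so~\eqref{pinch} holds at all times with the same $Y\geq0$. If $Y=0$, then $\W=0$, and the soliton is flat or is the Bryant soliton by Cao--Chen~\cite{CC} and Catino--Mantegazza~\cite{CM}. If $Y>0$, the Sobolev inequality implies $\kappa$--noncollapsing at all scales, and Theorem~\ref{ancient} applies. Of the four solutions listed there, only the Bryant soliton is steady. It has no smooth quotients, because its isometries fix the tip.

(ii) By Ye~\cite{Ye}, there are constants $Y_0,B>0$, depending only on $g(0)$ and $T$, such that for all $t<T$ and all $u$
$$
Y_0\,\|u\|_{L^{2n/(n-2)}}^2\,\leq\,\int_M\big(4|\nabla u|^2+\R\,u^2+B\,u^2\big)\,dV_{g(t)}\,.
$$
The term containing $B$ disappears under blow--up. So every time slice of a singularity model has Yamabe constant at least $Y_0$, and the model is $\kappa$--noncollapsed at all scales.

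A compact subset of such a slice on which $\W\neq0$ corresponds, far along the blow--up sequence, to a subset of $\{|\W|\geq K\}$. By scale invariance, the slice has Weyl energy at most $E$. Taking $E=(\eps_nY_0)^{n/2}$, we can apply Theorem~\ref{ancient}.
\end{proof}

\bigskip

\section{Proof of Theorem~\ref{four}}

In dimension four the cone of nonnegative isotropic curvature is defined by $\W$ and $\R$ alone, and it can take the place of $\mathcal K_c$.

Let $M$ be oriented. Let $A=\W^++\frac{\R}{12}I$ be the self--dual block of the curvature operator, with eigenvalues $\alpha_1\leq\alpha_2\leq\alpha_3$, and let $B$ be the off--diagonal block. By Hamilton~\cite{H86}, the self--dual block of $Q$ is $2(A^2+2A^\#+BB^t)$, where $A^\#$ is the cofactor matrix of $A$. Let $w$ be the largest eigenvalue of $\W^+$, so that $w^2\leq\frac16|\W^+|^2$. Put
$$
\psi\,=\,(-\alpha_1-\alpha_2)_+\,=\,\big(w-\tfrac16\R\big)_+\,.
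$$

\begin{prop}\label{half}
On an oriented four--dimensional shrinker with $\int|\W^+|^2dV\leq\frac1{96}Y^2$, we have $\psi\equiv0$.
\end{prop}

\begin{proof}
Where $\psi>0$ we have $\alpha_3=\frac14\R+\psi$. The barrier argument of Section~2 gives
$$
(\partial_t-\Delta)\psi\,\leq\,-2(\alpha_1^2+\alpha_2^2)+4\alpha_3\psi\,\leq\,\R\,\psi+3\psi^2\,.
$$
Set $u=\psi e^{-f/2}$. Using~\eqref{selfsim} and $\Delta f=2-\R$, we find that, weakly,
$$
\Delta u\,\geq\,\Big(1-\R-3\psi+\tfrac14|\nabla f|^2-\tfrac12\Delta f\Big)u\,\geq\,-\big(\tfrac12\R+3\psi\big)u\,=\,-3wu\,.
$$
Let $\zeta$ be a cut--off function as in Lemma~\ref{liouville}, and test this inequality with $\zeta^2u$. Since $\frac16\R=w-\psi$ where $u>0$, we get
$$
\tfrac16Y\|\zeta u\|_{L^4}^2\,\leq\,\int\Big(|\nabla(\zeta u)|^2+\tfrac16\R\,\zeta^2u^2\Big)\,\leq\,\int|\nabla\zeta|^2u^2+\int(4w-\psi)\,\zeta^2u^2\,.
$$
By hypothesis $4\|w\|_{L^2}\leq\frac16Y$. So H\"older's inequality leaves
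$$
\int\psi\,\zeta^2u^2\,dV\,\leq\,\int|\nabla\zeta|^2u^2\,dV\,.
$$
As $\R\geq0$ and $f\geq0$, we have $0\leq u\leq w\in L^2$. The right--hand side therefore tends to zero as $r\to\infty$, and $\psi\equiv0$.
\end{proof}

In case (a) we apply Proposition~\ref{half} with both orientations, and find that $g$ has nonnegative isotropic curvature. By Li--Ni--Wang~\cite{LNW}, the universal cover of such a shrinker is one of
$$
\RR^4\,,\quad\RR\times\SS^3\,,\quad\SS^4\,,\quad\RR^2\times\SS^2\,,\quad\SS^2\times\SS^2\,,\quad\CP^2\,.
$$
Finite quotients of $\RR^2\times\SS^2$ have infinite Weyl energy. The last two spaces are K\"ahler--Einstein, so one half of their Weyl tensor has squared norm $\frac16\R^2$. On an oriented quotient, this half has energy $\frac16\R^2\,\mathrm{Vol}(M)\geq\frac16Y^2$. Only the first three spaces remain.

In case (b) we have $\int|\W|^2\leq\frac1{48}Y(\SS^4)^2=8\pi^2$. The signature of $M$ is the integer
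$$
\frac1{48\pi^2}\int_M\big(|\W^+|^2-|\W^-|^2\big)\,dV\,,
$$
so it vanishes. The two halves of $\W$ thus have equal energy, and (a) holds.

In case (c) we pass to the universal cover, which is compact and oriented and satisfies the same inequality. The Chern--Gauss--Bonnet formula, applied to a Yamabe minimizer in the conformal class of $g$, gives
$$
32\pi^2\chi(M)\,\leq\,\int_M|\W|^2\,dV+\tfrac16Y^2\,.
$$
By hypothesis the left--hand side is at least $9\int|\W|^2$. Hence $\int|\W|^2\leq\frac1{48}Y^2$, and (b) holds. This completes the proof of Theorem~\ref{four}.

\bigskip

\end{document}
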